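\documentclass{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nF}[1]{\lVert #1\rVert_{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
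\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bet}{Beta}

\title{Hiding theorems for boson sampling with arbitrary Gaussian input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ consist of $k$ columns of an $N\times N$ Haar unitary matrix. In Gaussian boson sampling, the output probabilities are functions of $(V^*AV,V^TBV,\Lambda^*V)$, where the Hermitian matrix $A$, the complex symmetric matrix $B$ and the $N\times\ell$ matrix $\Lambda$ describe the input state. The hiding property asserts that $V$ can be replaced by a Gaussian matrix $G$ at a small cost in total variation. It was recently established for equally squeezed vacua, that is, for $A=0$, $\ell=0$ and $B=I_K\oplus0$. In this paper, we prove it for all $A$, $B$ and $\Lambda$, after a scalar centering of $A$. The error is $O(k(k+\ell)/N)$, and the order $k^2/N$ cannot be improved. For pure states we also obtain a pointwise bound on the ratio of the two laws. Moreover, we show that $G^TBG$ is close to a symmetric matrix with independent Gaussian entries exactly when $k^2$ is small compared with the effective rank of $B$, which answers a question of Shou, Gorshkov, Galitski and Miller. The hiding theorems rest on an exact matrix beta factor, which we extract from totally isotropic subspaces and whose law does not depend on the spectra of $A$ and $B$.
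\end{abstract}

\noindent\textit{AMS Subject Classification (2020)}: 60B20, 15B52, 62H10, 81P68

\section{Introduction}\label{sec:intro}

Haar unitary matrices are the standard model for the interferometers of photonic sampling experiments. In boson sampling \cite{AA} and its Gaussian variant \cite{Ham,Kru}, light passes through an $N$-mode interferometer $U$ and photons are counted at the output. The evidence that such an experiment is hard to simulate has two components. One is a conjecture on the average-case complexity of permanents or hafnians of matrices built from independent Gaussian variables. The other, known as \emph{hiding}, belongs to random matrix theory: the small matrix that governs a given outcome should be close in total variation to that Gaussian model.

Suppose that photons are detected in $k$ modes, and let $V$ be the $N\times k$ matrix of the corresponding columns of $U$. If the inputs are squeezed vacua of strengths $\xi_1,\dots,\xi_N$, the relevant matrix is
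\begin{equation}\label{eq:pure}
V^TBV,\qquad B=\diag(\tanh\xi_1,\dots,\tanh\xi_N).
\end{equation}
Thermal noise or mode-dependent loss at the input brings in a Hermitian matrix $A$. Displacements \cite{The} and added photons bring in linear forms, which we collect in a matrix $\Lambda$. The general model is therefore the triple
\begin{equation}\label{eq:triple}
(V^*AV,\;V^TBV,\;\Lambda^*V);
\end{equation}
see Section \ref{sec:optics}. The matrix $V$ itself is singular with respect to the Gaussian law, since $V^*V=I$. Any Gaussian approximation must come from the information that \eqref{eq:triple} discards.

The hiding conjecture of \cite{Des,Ehr} concerns \eqref{eq:pure} with $K$ identical squeezers and vacuum in the other modes, and it was settled in \cite{SMG,SGGM,Zhao}. Actual sources, however, are neither identical nor pure. To our knowledge, hiding for general $A$ and $B$ has been available only when their ranks are $o(N/k)$, so that the whole relevant block of $U$ is approximately Gaussian. Our goal is to prove it with no assumption on the input. We recall the work on equal squeezing in Section \ref{sec:equal} and describe our results and methods in Section \ref{sec:overview}.

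\subsection{Hiding for equal squeezing}\label{sec:equal}

The Gaussian approximation of a block of a Haar matrix in total variation was studied by Diaconis, Eaton and Lauritzen \cite{DEL}, who reduced it to a comparison of matrix beta and Wishart laws, and later in \cite{AA,JM}. It requires the block to have $o(N)$ entries. For $B=I_K\oplus0$, this gives hiding when $kK=o(N)$; see \cite{SMG}.

Shou, Miller and Galitski \cite{SMG} treated $K=N$. In this case \eqref{eq:pure} is a corner of the circular orthogonal ensemble (COE) and has an explicit density. They showed that its normalization is within $O(k/\sqrt N)$ of a symmetric matrix $Z$ with independent Gaussian entries. They also bounded the ratio of the densities by $1+O(k^3/N)$ for $k=o(N^{1/3})$; bounds of this kind are used for rejection sampling in \cite{AA}. Next, Shou, Gorshkov, Galitski and Miller \cite{SGGM} obtained the error $O(k/\sqrt K)$ for all $K\geq k$, both for the Haar model and for the Gaussian product $G^TBG$, where $G$ has independent entries. They left open the precise location of the transition between $G^TBG$ and $Z$ \cite[Remark 1.2]{SGGM}. They also proved that the density ratio with respect to $Z$ is exponentially large when $K=\alpha N$ with $0<\alpha<1/2$ \cite[Proposition 1.3]{SGGM}. Finally, Zhao \cite{Zhao} compared $V^TBV$ directly with $G^TBG$ and obtained the bound $615172\,k^2/N$, uniformly in $K$.

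Two ideas from these works also appear here. The first is to write the model as a random congruence of a simpler matrix. In \cite[Lemma 2.2]{SGGM}, the congruence is produced by the vacuum modes and the simpler matrix is a COE corner. The second, used in \cite{Zhao}, is that unitarily invariant random congruences commute, so that an estimate for one factor can be transported to the product. For large $K$, both papers ultimately depend on the COE density, which is specific to equal squeezing.

\subsection{From equal squeezing to arbitrary input: an overview of our results}\label{sec:overview}

Our first group of results compares \eqref{eq:triple} with its Gaussian counterpart. Theorem \ref{thm:main} gives the error $O(k(k+\ell)/N)$ for all $A$, $B$ and $\Lambda$, together with a lower bound of order $k^2/N$. For \eqref{eq:pure} the bound is $324k^2/N$, whatever the squeezing profile. Theorem \ref{thm:ratio} gives a pointwise bound for pure states. In particular, the obstruction found in \cite{SGGM} disappears once $Z$ is replaced by the Gaussian product.

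The main new ingredient replaces the vacuum modes by a subspace on which all the forms vanish. Such a subspace exists for purely algebraic reasons. We show that a large part of it is invisible to \eqref{eq:triple}, and that the invisible part depends on $V$ only through a column space. This produces an exact matrix beta factor (Proposition \ref{prop:beta}). By applying the argument inside a random subspace of dimension $O(k+\ell)$, we obtain a factor that is much more spread out than the Wishart factor separating $V$ from $G$. We never use the density of \eqref{eq:triple}, which need not exist.

Our second result, Theorem \ref{thm:threshold}, locates the transition between $G^TBG$ and $Z$ for every $B$. For equal squeezing it answers the question in \cite{SGGM} and improves the rate there from $k/\sqrt K$ to $k^2/K$. The corresponding problem for real Wishart matrices, where the threshold is cubic, was solved in \cite{BDER,JL} and, with weights, in \cite{BBH}. Our proof uses two standard tools of that literature, the second moment method for Gaussian mixtures \cite{IS} and a low-degree trace statistic.

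Section \ref{sec:main} contains the statements. In Section \ref{sec:structure} we construct the beta factor and outline the argument. Section \ref{sec:stability} proves the stability of the beta law, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:ratio} and \ref{thm:threshold} are proved in the appendix.

\medskip
\noindent\textbf{Conventions.}
We write $\dtv(X,Y)=\sup_{\caA}|\P(X\in\caA)-\P(Y\in\caA)|$. The letters $C$ and $c_0$ stand for positive universal constants. A standard complex Gaussian variable $g$ has $\E|g|^2=1$. The symbol $\chi_j$ denotes a gamma variable of shape $j$ and scale one, and $\psi$ is the digamma function. We write $\nF{\cdot}$ for the Frobenius norm, $\tr=k^{-1}\Tr$ for $k\times k$ matrices, and $\caP$ for the cone of positive definite $k\times k$ matrices. For Hermitian $X$, we set $\det(X)_+=\det X$ if $X\in\caP$ and $\det(X)_+=0$ otherwise. A function or a law on $\caP$ is \emph{invariant} if it is unchanged by unitary conjugation. A \emph{frame} in a subspace $E$ is a matrix with $k$ orthonormal columns in $E$.

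\section{Main results}\label{sec:main}

\subsection{Notations and the model}

Fix integers $1\le k\le N$ and $\ell\geq0$. Let $U$ be Haar distributed on $U(N)$ and let $V$ consist of its first $k$ columns. Let $G$ be an $N\times k$ matrix of independent centered complex Gaussian entries of variance $1/N$. The deterministic data are
\[
A=A^*\in\C^{N\times N},\qquad B=B^T\in\C^{N\times N},\qquad \Lambda\in\C^{N\times\ell}.
\]
We impose no condition on their norms, ranks or relative position. For $c\in\R$ and $X\in\C^{N\times k}$, define
\begin{equation}\label{eq:F}
F_c(X):=\big(X^*(A-cI)X,\;X^TBX,\;\Lambda^*X\big).
\end{equation}
Since $V^*V=I$, the triple $F_c(V)$ is \eqref{eq:triple} with its first entry shifted by $-cI$.

\subsection{Comparison with the Gaussian product}

\begin{thm}\label{thm:main}
The following hold.

\noindent(1). There is a number $c\in\R$, depending only on $(A,k,\ell)$ and equal to $0$ if $A=0$, such that for all $B$ and $\Lambda$,
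\begin{equation}\label{eq:main}
\dtv\big(F_c(V),F_c(G)\big)\le 5324\,\frac{k(4k+\ell)}{N}.
\end{equation}

\noindent(2). For every complex symmetric $B$,
\begin{equation}\label{eq:mainpure}
\dtv\big(V^TBV,\,G^TBG\big)\le 324\,\frac{k^2}{N}.
\end{equation}

\noindent(3). If $k\geq2$ and $B=I_{\lfloor k/2\rfloor}\oplus0$, the left side of \eqref{eq:mainpure} is at least $c_0\min\{1,k^2/N\}$.
\end{thm}

\begin{rem}
The centering cannot be omitted, as $A=I$ shows. Nor can one always take the mean eigenvalue. Indeed, if $A$ has rank one, $2\le k\le N$ and $c=N^{-1}\Tr A$, then $V^*AV$ is singular while $cI+G^*(A-cI)G$ is almost surely invertible. Our $c$ is a median of the middle eigenvalue of a random compression of $A$ of size $O(k+\ell)$. We also note that $cI+G^*(A-cI)G$ is a corner of one of the ergodic invariant ensembles of \cite{OV}.
\end{rem}

A total variation bound says nothing about events whose probability is below the error. For $A=0$, the next result covers all events.

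\begin{thm}\label{thm:ratio}
Suppose that $A=0$ and $N\geq8k+\ell$, and put $\theta:=N/(N-6k-\ell)$. For all $B$, $\Lambda$ and all Borel sets $\caA$,
\begin{equation}\label{eq:ratio}
\P\big(F_0(V)\in\caA\big)\le\theta^{\,k(5k+\ell)}\;\P\big(F_0(\theta^{1/2}G)\in\caA\big).
\end{equation}
\end{thm}

The prefactor is $1+O(k(k+\ell)^2/N)$ when $k(k+\ell)^2\le N$. Thus the range $k=o(N^{1/3})$, obtained in \cite{SMG} for $B=I$ with the reference $Z$, holds for every $B$ with the product reference. The factor $\theta^{1/2}$ only rescales the reference matrices by known constants.

\subsection{Comparison with independent Gaussian entries}

Let $Z$ be a $k\times k$ complex symmetric matrix whose entries on and above the diagonal are independent centered complex Gaussians, of variance $2$ on the diagonal and $1$ off it. For $B\neq0$, define the \emph{effective rank}
\begin{equation}\label{eq:K}
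K(B):=\frac{(\Tr B^*B)^2}{\Tr\,(B^*B)^2}\in[1,N].
\end{equation}
Note that $K(I_K\oplus0)=K$.

\begin{thm}\label{thm:threshold}
Let $B\ne0$, $K=K(B)$ and $Y=N\,G^TBG/\nF{B}$. Then
\begin{equation}\label{eq:threshold}
\frac{1}{1+C\,(K^2/k^4+1/k)}\le\dtv(Y,Z)\le C\,\frac{k^2}{K}.
\end{equation}
Consequently, along any sequence, $\dtv(Y,Z)\to0$ if and only if $k^2/K\to0$, and $\dtv(Y,Z)\to1$ if $k^2/K\to\infty$.
\end{thm}

Since $K(B)\le N$, Theorems \ref{thm:main} and \ref{thm:threshold} together give
\begin{equation}\label{eq:haarZ}
\dtv\big(N\,V^TBV/\nF{B},\,Z\big)\le C\,k^2/K(B).
\end{equation}
In the regime $k^2=o(N)$, they also show that the left side tends to zero only if $k^2=o(K(B))$.

\subsection{Optical applications}\label{sec:optics}

For $w\in\C^N$, let $e_w=\exp(\sum_jw_ja_j^\dagger)|0\rangle$ be the unnormalized coherent state. A Gaussian state $\rho$ has a kernel of the form
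\begin{equation}\label{eq:kernel}
\langle e_z,\rho\,e_w\rangle=p_0\exp\Big(z^*Aw+\tfrac12w^TBw+\tfrac12\overline{z^TBz}+\gamma^*w+z^*\gamma\Big),
\end{equation}
where $A=0$ if the state is pure and $\gamma=0$ if it is not displaced. An interferometer replaces $(z,w)$ by $(Uz,Uw)$. The probabilities of photon patterns supported on the first $k$ modes are, up to factorials, Taylor coefficients of \eqref{eq:kernel} at $(Vz,Vw)$ with $z,w\in\C^k$. They are therefore functions of \eqref{eq:triple} with $\Lambda=\gamma$; see \cite{Kru,The} for the hafnian formulas. Adding photons to $j$ input modes multiplies \eqref{eq:kernel} by a polynomial in the corresponding coordinates, and adds $j$ columns to $\Lambda$.

First, Theorem \ref{thm:main} shows that hiding holds with error $O(\delta)$ for every Gaussian input as soon as $N\geq k^2/\delta$. It also holds for hybrid inputs with $O(k)$ photon-added modes. Second, by \eqref{eq:haarZ}, all squeezing profiles with $K(B)\gg k^2$ lead to the same reference matrix $Z$, which is the one in the hardness conjecture of \cite{SGGM}. Third, for pure states, Theorem \ref{thm:ratio} transfers small-ball bounds for hafnians from the Gaussian product to the Haar model with no additive error. We stress that these are statements about distributions. The average-case hardness conjectures are a separate matter, which we do not address.

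\section{General structure of the proof}\label{sec:structure}

\subsection{Wishart and beta matrices}

We use the following classical facts; see \cite[Chapter 3]{For} and, for the inverse moments, \cite{MK}. Let $\dd\mu(P)=(\det P)^{-k}\dd P$. This measure on $\caP$ is preserved by all congruences $P\mapsto RPR^*$ with $R\in GL_k(\C)$.

\begin{itemize}
\item[(a)] Let $X$ be a random matrix of rank $k$ with $k$ columns in a subspace $E$, whose law is preserved by the unitary group of $E$. Then $X(X^*X)^{-1/2}$ is a uniform frame in $E$ and is independent of $X^*X$.

\item[(b)] Let $W_n$ be the sum of $n\geq k$ independent copies of $gg^*$, with $g$ a standard Gaussian vector in $\C^k$. Its $\mu$-density is proportional to $(\det P)^ne^{-\Tr P}$. Its determinant is distributed as a product of independent variables $\chi_n,\dots,\chi_{n-k+1}$, and $1/(W_n^{-1})_{11}\eqd\chi_{n-k+1}$. For $n\geq k+2$,
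\[
\E W_n^{-1}=\frac{I}{n-k},\qquad \E W_n^{-2}=\frac{n\,I}{(n-k)((n-k)^2-1)}.
\]

\item[(c)] For $p\geq k$ and $q\geq1$, let $\Bet(p,q)$ be the law of $X^*X$, where $X$ consists of $p$ rows of a uniform frame in $\C^{p+q}$. This law is invariant. It is also the law of $(W_p+W_q)^{-1/2}W_p(W_p+W_q)^{-1/2}$ for independent $W_p$ and $W_q$ (the latter defined by the same sum if $q<k$), and this matrix is independent of $W_p+W_q$. For $q\geq k$, its $\mu$-density is proportional to
\begin{equation}\label{eq:betadensity}
(\det P)^p\det(I-P)_+^{q-k}.
\end{equation}
\end{itemize}

By (a), we have
\begin{equation}\label{eq:polar}
G\eqd VW^{1/2},\qquad W\eqd W_N/N\ \text{ independent of }V.
\end{equation}
The group $GL_k(\C)$ acts on triples from the right by $(X_1,X_2,X_3)\cdot R=(R^*X_1R,R^TX_2R,X_3R)$, and $F_c(XR)=F_c(X)\cdot R$. Hence our task is to show that the action of $W^{1/2}$ barely changes the law of $F_c(V)$.

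\subsection{Beta decomposition}

\begin{defn}
A subspace $\caL\subset\C^N$ is \emph{null} if $x^*(A-cI)y=0$, $x^TBy=0$ and $\Lambda^*x=0$ for all $x,y\in\caL$. For a subspace $E$, let $\nu(E)$ be the largest dimension of a null subspace of $E$.
\end{defn}

\begin{prop}\label{prop:beta}
Let $E$ be a deterministic subspace of dimension $m$, let $V_E$ be a uniform frame in $E$, and let $q\geq1$. Suppose that $\nu(E)\geq q+2k$, or that $A=cI$ and $\nu(E)\geq q+k$. Then there is a random triple $\Xi$ with the following property. For every random $W\in\caP$ independent of $V_E$,
\begin{equation}\label{eq:beta}
F_c(V_EW^{1/2})\eqd\Xi\cdot\big(W^{1/2}SW^{1/2}\big)^{1/2},
\end{equation}
where $S\sim\Bet(m-q,q)$ and $\Xi,S,W$ are independent. The law of $\Xi$ does not depend on that of $W$.
\end{prop}

\begin{proof}
Fix a null subspace $\caL\subset E$ of dimension $\nu(E)$ and a subspace $H_0\subset\caL$ of dimension $q$. Let $\caL'$ and $E_0$ be the orthogonal complements in $E$ of $\caL$ and $H_0$, respectively. For a matrix $X$ with $k$ columns in $E$, let $\caR(X)$ be the column space of its orthogonal projection onto $\caL'$. For a subspace $\caR\subset\caL'$ of dimension at most $k$, put
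\[
H(\caR):=\{h\in\caL:\ y^*(A-cI)h=y^TBh=0\ \text{ for all }y\in\caR\}.
\]
This imposes at most $2k$ linear conditions, or at most $k$ if $A=cI$. Hence $\dim H(\caR)\geq q$. By the Gram--Schmidt procedure we can choose, as a Borel function of $\caR$, a unitary map $O_{\caR}$ of $E$ that is the identity on $\caL'$ and sends $H_0$ into $H(\caR)$.

Conditionally on its projection onto $\caL'$, the law of $V_E$ is preserved by the unitary group of $\caL$. Therefore
\[
\widetilde V:=O_{\caR(V_E)}V_E\eqd V_E .
\]
Since $m-q\geq k$, facts (a) and (c) allow us to write $V_E=V_0S^{1/2}+V_1$. Here $V_1$ has columns in $H_0$, the matrix $V_0$ is a uniform frame in $E_0$, and $S\sim\Bet(m-q,q)$ is independent of $V_0$. As $H_0\subset\caL$ and $S$ is invertible, we have $\caR(V_E)=\caR(V_0)=:\caR$. Thus
\[
\widetilde V=O_{\caR}V_0S^{1/2}+O_{\caR}V_1 .
\]
The first term has columns in $\caL+\caR$, and the second has columns in $H(\caR)$. A vector of $H(\caR)$ is annihilated by $\Lambda^*$, and it pairs to zero with all of $\caL+\caR$ under both forms. The second term can thus be dropped inside $F_c$, so that
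\[
F_c(\widetilde V)=\Xi\cdot S^{1/2},\qquad \Xi:=F_c\big(O_{\caR(V_0)}V_0\big).
\]
The triple $\Xi$ is a function of $V_0$ and hence independent of $S$. For a fixed $u\in U(k)$ we have $V_0u\eqd V_0$ and $\caR(V_0u)=\caR(V_0)$, which gives $\Xi\cdot u\eqd\Xi$. To obtain \eqref{eq:beta}, condition on $(S,W)$ and use the polar decomposition $S^{1/2}W^{1/2}=u\,(W^{1/2}SW^{1/2})^{1/2}$.
\end{proof}

\subsection{Sketch of the proof route}

Compare \eqref{eq:beta} with its special case $W=I$. Both laws are images of laws on $\caP$ under one Markov kernel, so
\begin{equation}\label{eq:reduction}
\dtv\big(F_c(V_E),F_c(V_EW^{1/2})\big)\le\dtv\big(S,\,W^{1/2}SW^{1/2}\big).
\end{equation}
The right side no longer involves $A$, $B$ or $\Lambda$. Two steps remain.

In Step 1, we bound the right side of \eqref{eq:reduction} by $O(km^2/(qN))$. An estimate for each fixed $W$ would give only $\sqrt{k^3/N}$ when $m$ and $q$ are of order $k$, so we must use cancellation in the average over $W$. We split $S$ into two independent beta factors. The first makes the test function Lipschitz, and the second turns the error into a covariance. This is done in Section \ref{sec:stability}.

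In Step 2, we choose $E$. The choice $E=\C^N$ is useless, because $m$ is then too large. However, $V$ is also a uniform frame in the span of the first $m$ columns of $U$, for every $m\geq k$. We decrease $m$ from $N$ until $\nu$ reaches a prescribed value of order $k+\ell$, and we show that the resulting random dimension has a geometric tail on that scale. This is done in Section \ref{sec:proof}.

\section{Stability of the beta law}\label{sec:stability}

\begin{prop}\label{prop:stability}
Let $s\geq4k$, $m\geq2s+k$ and $N\geq2k$. Let $S\sim\Bet(m-2s,2s)$ and $W\eqd W_N/N$ be independent. Then
\[
\dtv\big(S,\,W^{1/2}SW^{1/2}\big)\le\frac{4km^2}{sN}.
\]
\end{prop}

The proof uses the following first-order estimate, which we establish at the end of the section.

\begin{lem}\label{lem:score}
Let $S\sim\Bet(p,s)$ with $p\geq k$, $s\geq4k$ and $p+s\le m$. Put
\[
\Sigma:=(s-k)S(I-S)^{-1}-pI,\qquad J:=2m^2/s .
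\]
For every bounded Borel function $\phi$ on $\caP$ and every Hermitian $H$,
\begin{gather}
\frac{\dd}{\dd t}\,\E\,\phi\big(e^{tH/2}Se^{tH/2}\big)=\E\Big[\phi\big(e^{tH/2}Se^{tH/2}\big)\Tr(\Sigma H)\Big],\label{eq:score}\\
\E\,(\Tr\Sigma H)^2\le J\,\nF{H}^2 .\label{eq:fisher}
\end{gather}
\end{lem}

\begin{proof}[\bf Proof of Proposition \ref{prop:stability}]
Both laws are invariant. It therefore suffices to consider an invariant Borel function $\varphi$ with $|\varphi|\le1$, and to show that $\Phi(P):=\E\varphi(P^{1/2}SP^{1/2})$ satisfies
\begin{equation}\label{eq:goal}
|\E\Phi(W)-\Phi(I)|\le 4kJ/N,\qquad J=2m^2/s .
\end{equation}

Project a uniform frame in $\C^m$ first onto $\C^{m-s}$ and then onto $\C^{m-2s}$. By (a), this gives $S\eqd S_2^{1/2}S_1S_2^{1/2}$ with independent $S_1\sim\Bet(m-2s,s)$ and $S_2\sim\Bet(m-s,s)$. Lemma \ref{lem:score} applies to both factors. Define the invariant function $\Phi_1(P):=\E\varphi(P^{1/2}S_1P^{1/2})$. Since the law of $S_1$ is invariant, $\Phi_1(RR^*)=\E\varphi(RS_1R^*)$ for all $R\in GL_k(\C)$. In particular,
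\begin{equation}\label{eq:twofactors}
\Phi(P)=\E\,\Phi_1\big(P^{1/2}S_2P^{1/2}\big).
\end{equation}

We equip $\caP$ with the Riemannian metric $\|H\|_P=\nF{P^{-1/2}HP^{-1/2}}$. Congruences are isometries, and the geodesics are the curves $t\mapsto Re^{tH}R^*$, of speed $\nF{H}$. We have $\Phi_1(Re^{tH}R^*)=\E\varphi(Re^{tH/2}S_1e^{tH/2}R^*)$. Hence \eqref{eq:score} and \eqref{eq:fisher} show that $\Phi_1$ is $\sqrt J$-Lipschitz.

We need two more facts about this metric. First, $P\mapsto P^t$ is $1$-Lipschitz for $0\le t\le1$, and $P\mapsto\log P$ is $1$-Lipschitz into the Frobenius norm. Indeed, work in an eigenbasis of $P$ with eigenvalues $w_i$, and put $x=\frac12\log(w_i/w_j)$. In the normalized coordinates, the two differentials multiply the $(i,j)$ entry by $\sinh(tx)/\sinh x$ and by $x/\sinh x$, and both numbers lie in $[0,1]$. Second, the Lebesgue density of $W$ is proportional to $e^{-\mathcal V}$, where $\mathcal V(P)=N\Tr P-(N-k)\log\det P$. The Hessian of $\mathcal V$ in the direction $H$ is $(N-k)\|H\|_P^2$. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that $\Var f\le\E\langle(\mathrm{Hess}\,\mathcal V)^{-1}\nabla f,\nabla f\rangle$, and so
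\begin{equation}\label{eq:BL}
\Var f(W)\le\frac{\mathrm{Lip}(f)^2}{N-k}.
\end{equation}

We now apply \eqref{eq:score} to \eqref{eq:twofactors} with $H=\log W$. Let $\Sigma_2$ be the matrix $\Sigma$ associated with $S_2$. Since $W^{t/2}S_2W^{t/2}$ and $S_2^{1/2}W^tS_2^{1/2}$ have the same eigenvalues,
\begin{equation}\label{eq:interp}
\E\Phi(W)-\Phi(I)=\int_0^1\E\big[u_t(W)\,v(W)\big]\dd t,
\end{equation}
where
\[
u_t(W):=\Phi_1\big(S_2^{1/2}W^tS_2^{1/2}\big),\qquad v(W):=\Tr(\Sigma_2\log W).
\]
Condition on $S_2$. Then $|u_t|\le1$, $\mathrm{Lip}(u_t)\le\sqrt J$ and $\mathrm{Lip}(v)\le\nF{\Sigma_2}$. By invariance and (b),
\[
\E\log W=\omega I,\qquad \omega=\frac1k\sum_{j=0}^{k-1}\big(\psi(N-j)-\log N\big).
\]
Since $\log(x-1)\le\psi(x)\le\log x$, we have $|\omega|\le k/(N-k)$. Splitting the expectation into a product of means and a covariance, and using \eqref{eq:BL}, we find
\[
\big|\E[u_t(W)v(W)\mid S_2]\big|\le\frac{k\,|\Tr\Sigma_2|+\sqrt J\,\nF{\Sigma_2}}{N-k}.
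\]
Apply \eqref{eq:fisher} to $H=I$, and to an orthonormal basis of the $k^2$-dimensional space of Hermitian matrices. This gives $\E|\Tr\Sigma_2|\le\sqrt{kJ}$ and $\E\nF{\Sigma_2}\le k\sqrt J$. As $J\geq k$ and $N\geq2k$, the right side of \eqref{eq:interp} is at most $2kJ/(N-k)\le4kJ/N$ in absolute value. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:score}]
Let $f$ be the $\mu$-density of $S$. The matrix $e^{tH/2}Se^{tH/2}$ has $\mu$-density $f_t(P)=f(e^{-tH/2}Pe^{-tH/2})$. Since $s-k\geq3$, formula \eqref{eq:betadensity} shows that $f_t(P)$ is $C^2$ in $t$. Locally in $t$, its first two derivatives are bounded by a multiple of $(\det P)^p$ and vanish outside a bounded set. We may therefore differentiate under the integral sign. With $T:=S(I-S)^{-1}$, we compute
\[
\partial_t\log f_t(S)\big|_{t=0}=\Tr(\Sigma H),\qquad
-\partial_t^2\log f_t(S)\big|_{t=0}=(s-k)\Tr\big(H(I+T)HT\big).
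\]
The first identity gives \eqref{eq:score} at $t=0$, and the group property of $e^{tH/2}$ gives it for all $t$.

Differentiating $\int f_t\,\dd\mu=1$ twice, and then using $\Tr(HT)^2\le\Tr H^2T^2$ and the invariance of $T$, we obtain
\[
\E(\Tr\Sigma H)^2=(s-k)\,\E\Tr\big(H(I+T)HT\big)\le(s-k)\,\nF{H}^2\;\E\tr(T+T^2).
\]
By (c), the spectrum of $T$ is distributed as that of $W_pW_s^{-1}$. For Hermitian $M$, Wick's formula gives
\[
\E\Tr(W_pM)^2=p^2\Tr M^2+p(\Tr M)^2\le p(p+k)\Tr M^2.
\]
Together with (b) and the bound $(s-k)^2-1\geq s^2/2$, this yields
\[
(s-k)\,\E\tr(T+T^2)\le p+\frac{p(p+k)s}{(s-k)^2-1}\le p+\frac{2p(p+k)}{s}\le\frac{2(p+s)^2}{s}\le J .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Upper bounds}

For $0\le m\le N$, let $E_m$ be the span of the first $m$ columns of $U$. The law of $U$ is preserved by right multiplication by $u\oplus I$ with $u\in U(m)$. Hence, for $m\geq k$,
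\begin{equation}\label{eq:conditional}
V\text{ is a uniform frame in }E_m\text{, conditionally on }E_m,E_{m+1},\dots,E_N.
\end{equation}

We use two elementary facts about forms.
\begin{itemize}
\item[(d)] A complex symmetric bilinear form on a space of dimension $d$ vanishes identically on some subspace of dimension $\lfloor d/2\rfloor$.
\item[(e)] If a Hermitian form is nonnegative on one $n$-dimensional subspace and nonpositive on another, then it vanishes identically on some $n$-dimensional subspace.
\end{itemize}
For (d), choose a basis in which the form is diagonal with entries $1$ or $0$, and use the kernel and the vectors $e_{2j-1}+\ii e_{2j}$. For (e), choose a basis with diagonal entries $\pm1$ or $0$, and use the kernel and the sums of one positive and one negative basis vector. Fact (e) is the description of the higher-rank numerical range of a Hermitian matrix in \cite{CKZ}.

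\begin{proof}[\bf Proof of (2)]
Take $A=0$, $c=0$ and $\ell=0$. We may assume that $N\geq m:=18k$, since otherwise the bound exceeds one. By (d), $\nu(E_m)\geq9k$. Condition on $E_m$ and apply Proposition \ref{prop:beta} with $q=8k$. By \eqref{eq:polar}, \eqref{eq:reduction} and Proposition \ref{prop:stability} with $s=4k$, the conditional distance is at most $4k(18k)^2/(4kN)=324k^2/N$. Averaging over $E_m$ gives \eqref{eq:mainpure}.
\end{proof}

\begin{proof}[\bf Proof of (1)]
Set
\[
s:=4k+\ell,\qquad r:=2s+2k,\qquad n:=2(r+1)+\ell,\qquad m_0:=2n-1 .
\]
Then $m_0=40k+10\ell+3\le11s$. If $N<2m_0$, the bound \eqref{eq:main} exceeds one and we take $c=0$. Assume from now on that $N\geq2m_0$.

For a subspace $E$ of dimension $m_0$, let $\lambda(E)$ be the $n$-th largest eigenvalue, that is, the middle one, of the compression of $A$ to $E$. We define $c$ to be a median of $\lambda(E_{m_0})$. It depends only on $(A,k,\ell)$ and vanishes if $A=0$. We claim that
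\begin{equation}\label{eq:tail}
\P\big(\nu(E_{jm_0})\le r\big)\le2^{1-j}\qquad\text{whenever }jm_0\le N .
\end{equation}

To see this, construct $U$ by applying the Gram--Schmidt procedure to independent Gaussian vectors. Group the first $jm_0$ of these vectors into $j$ blocks of size $m_0$. The spans of the blocks are independent, are distributed as $E_{m_0}$, and lie in $E_{jm_0}$. With probability at least $1-2\cdot2^{-j}$, one of them has $\lambda\geq c$ and one of them has $\lambda\le c$. On this event, the form of $A-cI$ is nonnegative on an $n$-dimensional subspace of $E_{jm_0}$ and nonpositive on another. By (e), it vanishes on an $n$-dimensional subspace of $E_{jm_0}$. The intersection of that subspace with $\ker\Lambda^*$ has dimension at least $2(r+1)$. By (d), it contains a null subspace of dimension $r+1$. This proves \eqref{eq:tail}.

Taking $j=2$ in \eqref{eq:tail} shows that the deterministic number $\nu(\C^N)$ exceeds $r$. Moreover, $\nu(E_m)\le\nu(E_{m+1})\le\nu(E_m)+1$, because a null subspace of $E_{m+1}$ loses at most one dimension when intersected with $E_m$. Hence
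\[
\sigma:=\max\{m:\nu(E_m)\le r\}
\]
satisfies $r\le\sigma<N$ and $\nu(E_\sigma)=r$. The event $\{\sigma=m\}$ is determined by $E_m$ and $E_{m+1}$. So by \eqref{eq:conditional}, $V$ is a uniform frame in $E_\sigma$, conditionally on $(\sigma,E_\sigma)$. Propositions \ref{prop:beta} and \ref{prop:stability}, with $q=2s$, together with \eqref{eq:polar} and \eqref{eq:reduction}, give
\[
\dtv\big(F_c(V),F_c(G)\big)\le\frac{4k\,\E\sigma^2}{sN}.
\]
Finally, \eqref{eq:tail} implies $\P(\sigma\geq jm_0)\le2^{1-j}$ for all $j\geq1$, and thus
\[
\E\sigma^2\le m_0^2\Big(1+\sum_{j\geq1}(2j+1)2^{1-j}\Big)=11m_0^2\le1331s^2 .
\]
This gives \eqref{eq:main}.
\end{proof}

\subsection{Lower bound}

\begin{proof}[\bf Proof of (3)]
Let $n=\lfloor k/2\rfloor$. For $X\in\C^{N\times k}$, let $X_{[n]}$ consist of its first $n$ rows. Then $X^TBX=X_{[n]}^TX_{[n]}$. The product of the $n$ largest singular values of this matrix is $\det(X_{[n]}X_{[n]}^*)$. Let $\xi$ be the logarithm of this product for $X=V$.

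The matrix $V_{[n]}^*$ is a $k\times n$ block of the Haar matrix $U^*$. By \eqref{eq:polar} with $n$ columns in place of $k$, the same statistic for $X=G$ is distributed as $\xi+\zeta$. Here $\zeta$ is independent of $\xi$ and is a sum of independent variables $\log(\chi_{N-j}/N)$, $0\le j<n$. By (b),
\[
\Var\xi\le\Var(\xi+\zeta)=\sum_{j<n}\psi'(k-j)\le\frac{n}{k-n}\le1 .
\]
Thus $|\E e^{\ii t\xi}|\geq1/2$ for $0\le t\le1/2$. For such $t$,
\begin{equation}\label{eq:char}
2\,\dtv(V^TBV,G^TBG)\geq\big|\E e^{\ii t\xi}-\E e^{\ii t(\xi+\zeta)}\big|\geq\tfrac12\big|1-\E e^{\ii t\zeta}\big|\geq\tfrac12|\sin\alpha(t)|,
\end{equation}
where $\alpha(t)$ is the continuous argument, with $\alpha(0)=0$, of
\[
\E e^{\ii t\zeta}=\prod_{j<n}N^{-\ii t}\,\frac{\Gamma(N-j+\ii t)}{\Gamma(N-j)}.
\]
For $x\geq1$ and $0\le t\le1/2$, the series for $\psi$ gives
\[
\re\psi(x+\ii t)\le\psi(x)+t^2\sum_{j\geq0}(x+j)^{-3}\le\log x-\frac1{2x}+\frac{3}{8x}=\log x-\frac1{8x}.
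\]
Therefore
\[
-\alpha'(t)=\sum_{j<n}\big(\log N-\re\psi(N-j+\ii t)\big)\geq\sum_{j<n}\frac{j+1/8}{N}\geq\frac{n^2}{8N}.
\]
By continuity, $|\alpha(t)|=\min\{1,n^2/(16N)\}$ for some $t\le1/2$. Since $n\geq k/3$, the claim follows from \eqref{eq:char}.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:ratio}}

By Proposition \ref{prop:beta}, it is enough to compare two explicit densities on $\caP$. The key input is the following submean inequality.

\begin{lem}\label{lem:submean}
Let $a\geq\max\{k,2\}$ and $D(P):=\det(I-P)_+^a$. For all $n>k$ and $P\in\caP$,
\[
\E\,D\big((n-k)P^{1/2}W_n^{-1}P^{1/2}\big)\geq D(P).
\]
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:ratio}]
Put $m=8k+\ell$, $q=3k$, $p=m-q=5k+\ell$ and $a=q-k=2k$. Applying (d) inside $E_m\cap\ker\Lambda^*$ gives $\nu(E_m)\geq4k=q+k$. By \eqref{eq:polar},
\[
\theta^{1/2}G\eqd VW^{1/2},\qquad W=\frac{W_N}{N-p-k}.
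\]
Let $f$ and $\widetilde f$ be the $\mu$-densities of $S\sim\Bet(p,q)$ and of $W^{1/2}SW^{1/2}$. By \eqref{eq:conditional} and Proposition \ref{prop:beta}, it suffices to show that $f\le\theta^{kp}\widetilde f$.

Write $f(P)=C_{p,q}(\det P)^pD(P)$. Then
\[
\widetilde f(P)=\E f\big(W^{-1/2}PW^{-1/2}\big)=C_{p,q}(\det P)^p\;\E\Big[(\det W)^{-p}D\big(P^{1/2}W^{-1}P^{1/2}\big)\Big].
\]
By (b), reweighting the law of $W_N$ by $(\det W_N)^{-p}$ produces the law of $W_{N-p}$. Hence the last expectation equals
\[
\E(\det W)^{-p}\cdot\E\,D\big((N-p-k)P^{1/2}W_{N-p}^{-1}P^{1/2}\big).
\]
The first factor is at least $(\det\E W)^{-p}=\theta^{-kp}$, by convexity. The second is at least $D(P)$, by Lemma \ref{lem:submean} with $n=N-p$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:submean}]
\noindent\textbf{Step 1.} We show that $u(z):=\E(1-z\chi_k)_+^a$ satisfies
\begin{equation}\label{eq:scalar}
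u(z)\geq(1-z)^{ak},\qquad 0\le z<1 .
\end{equation}
Fix $z\in(0,1)$. Let $\langle\cdot\rangle$ be the average for the density proportional to $x^{k-1}e^{-x}(1-zx)^a$ on $(0,1/z)$, and put $\eta=x/(1-zx)$. Then $-u'/u=a\langle\eta\rangle$. For $h=1$ and $h=\eta$, integration by parts gives
\[
\langle kh+xh'-xh-az\eta h\rangle=0;
\]
the boundary terms vanish because $a\geq2$. Take $h=\eta$ and use $x\eta'=\eta+z\eta^2$. This gives $\langle x\eta\rangle\le(k+1)\langle\eta\rangle$. Take $h=1$ and use $x=\eta-zx\eta$. This gives
\[
k=(1+az)\langle\eta\rangle-z\langle x\eta\rangle\geq\big(1+z(a-k-1)\big)\langle\eta\rangle\geq(1-z)\langle\eta\rangle .
\]
Thus $u'/u\geq-ak/(1-z)$, and \eqref{eq:scalar} follows by integration.

Now let $g$ be a standard Gaussian vector in $\C^k$, and let $z_1,\dots,z_k\in[0,1)$ have mean $\bar z$. The function $\E(1-\sum_iz_i|g_i|^2)_+^a$ is convex and symmetric in the $z_i$. By \eqref{eq:scalar} and the arithmetic-geometric mean inequality,
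\begin{equation}\label{eq:vector}
\E\Big(1-\sum_iz_i|g_i|^2\Big)_+^a\geq u(\bar z)\geq\prod_i(1-z_i)^a .
\end{equation}

\noindent\textbf{Step 2.} Let $\Psi_n$ be the left side of the inequality in the lemma. Since $D$ is bounded and continuous, $\Psi_n\to D(P)$ as $n\to\infty$. It remains to prove that $\Psi_n\geq\Psi_{n+1}$. We remove one row at a time, as in the recursion of \cite{Zhao}.

Write $W_{n+1}=W_n+gg^*$. By (c), the matrix $W_{n+1}^{1/2}W_n^{-1}W_{n+1}^{1/2}$ has an invariant law and is independent of $W_{n+1}$. Its eigenvalues are $1,\dots,1$ and $1+g^*W_n^{-1}g$. By (b), it is therefore distributed as $I+gg^*/\chi$, where $\chi\eqd\chi_{n-k+1}$ is independent of $g$. Put $\vartheta=(n-k)/(n-k+1)$, and condition on $Q=(n+1-k)P^{1/2}W_{n+1}^{-1}P^{1/2}$. We are left to show that, for fixed $Q\in\caP$,
\begin{equation}\label{eq:onestep}
\E\,D\big(\vartheta\,Q^{1/2}(I+gg^*/\chi)Q^{1/2}\big)\geq D(Q).
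\end{equation}
We may assume that $Q=\diag(q_i)$ with all $q_i<1$, since otherwise $D(Q)=0$. The left side of \eqref{eq:onestep} is then
\[
\prod_i(1-\vartheta q_i)^a\;\E\Big(1-\frac1\chi\sum_i\frac{\vartheta q_i}{1-\vartheta q_i}|g_i|^2\Big)_+^a .
\]
By Jensen's inequality, replacing $1/\chi$ by its mean $1/(n-k)$ can only decrease this. The resulting coefficients $z_i=\vartheta q_i/((n-k)(1-\vartheta q_i))$ satisfy $1-z_i=(1-q_i)/(1-\vartheta q_i)$. So \eqref{eq:vector} gives \eqref{eq:onestep}.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}

Let $b_1\geq b_2\geq\cdots\geq0$ be the singular values of $B/\nF{B}$, continued by zeros. By the Takagi factorization,
\begin{equation}\label{eq:Y}
Y\eqd\sum_jb_j\,g_jg_j^T,\qquad\sum_jb_j^2=1,\qquad\sum_jb_j^4=\frac1K,
\end{equation}
where the $g_j$ are independent standard Gaussian vectors in $\C^k$. We regard the complex symmetric $k\times k$ matrices as a real Euclidean space of dimension $d=k(k+1)$, with $\langle M,M'\rangle=\re\Tr M^*M'$. In this space $Z$ is a standard Gaussian vector, and $gg^T$ is centered with identity covariance. A prime denotes an independent copy, and the terms of each sum below are independent.

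\subsection{Upper bound}

We replace the terms of \eqref{eq:Y} by Gaussian matrices one at a time, using the following lemma.

\begin{lem}\label{lem:spike}
For all $b\geq0$, we have $\dtv(Z+b\,gg^T,\,Z+bZ')\le Cb^4k^2$.
\end{lem}

\begin{proof}[\bf Proof of the upper bound in \eqref{eq:threshold}]
For a set of indices $\mathcal I$, let $Y_{\mathcal I}=\sum_{j\in\mathcal I}b_jg_jg_j^T$ and $\beta_{\mathcal I}^2=\sum_{j\in\mathcal I}b_j^2$. Adding an independent variable does not increase $\dtv$. Hence Lemma \ref{lem:spike}, rescaling and telescoping give, for every $\rho>0$,
\begin{equation}\label{eq:lindeberg}
\dtv\big(\rho Z+Y_{\mathcal I},\,\rho Z+\beta_{\mathcal I}Z'\big)\le\frac{Ck^2}{\rho^4K}.
\end{equation}

It remains to find a Gaussian component inside $Y$. We may assume that $K\geq36$, so that $b_1^2\le1/6$. Let $\mathcal I_1$ be the set of indices congruent to $1$ or $2$ modulo $4$, and let $\mathcal I_2$ be its complement. Then $\beta_{\mathcal I_1}^2\geq1/2$. Put $s_i=(b_{4i-1}b_{4i})^{1/2}$ and $d_i=b_{4i-1}-b_{4i}$. The matrix $\left(\begin{smallmatrix}0&s_i\\s_i&d_i\end{smallmatrix}\right)$ has singular values $b_{4i-1}$ and $b_{4i}$. By the Takagi factorization again,
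\[
Y_{\mathcal I_2}\eqd\sum_{i\geq1}\Big(s_i\big(u_iv_i^T+v_iu_i^T\big)+d_i\,v_iv_i^T\Big),
\]
with independent standard Gaussian vectors $u_i$ and $v_i$. Conditionally on the $v_i$, this is a Gaussian vector. Its variance in the direction $M$ is
\[
\Tr\big(\overline M\,\Omega\,\overline M^*\big)\geq\lambda_{\min}(\Omega)\,\nF{M}^2,\qquad\Omega:=2\sum_is_i^2v_iv_i^* .
\]
We have $\E\Omega=2\sum_is_i^2\,I$, and
\[
2\sum_is_i^2\geq2\sum_ib_{4i}^2\geq\frac{1-3b_1^2}{2}\geq\frac14,\qquad
\E\nF{\Omega-\E\Omega}^2=4k^2\sum_is_i^4\le\frac{2k^2}{K}.
\]
So $\Omega\geq I/8$ outside an event of probability at most $128k^2/K$. When $\Omega\geq I/8$, the conditional law of $Y_{\mathcal I_2}$ is that of $8^{-1/2}Z$ plus an independent term. By \eqref{eq:lindeberg},
\[
\dtv\big(Y,\,\beta_{\mathcal I_1}Z'+Y_{\mathcal I_2}\big)\le Ck^2/K .
\]
A second application of \eqref{eq:lindeberg}, with $\rho=\beta_{\mathcal I_1}$ and $\mathcal I=\mathcal I_2$, finishes the proof.
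\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:spike}]
We may assume that $b^2k\le1/2$. Let $\mathcal G=\{b^2\|g\|^2\le1/2\}$ and $M=b\,gg^T\one_{\mathcal G}$. Since $\P(\mathcal G^c)\le4b^4k(k+1)$, it suffices to compare $Z+M$ with $Z+bZ'$.

The density of $Z+M$ with respect to the law of $Z$ is $x\mapsto\E\exp(\langle x,M\rangle-\nF{M}^2/2)$, and likewise for $bZ'$. The $L^2$ inner product of two such densities, built from independent $M_1$ and $M_2$, is $\E\exp\langle M_1,M_2\rangle$. Expanding the exponential and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:hermite}
4\,\dtv(Z+M,Z+bZ')^2\le\sum_{n\geq1}\frac1{n!}\big\|\E M^{\otimes n}-\E(bZ)^{\otimes n}\big\|^2 .
\end{equation}
The odd terms vanish, by the symmetry $g\mapsto\ii g$. For the even terms we use
\[
|\langle gg^T,g'g'^T\rangle|\le|g^*g'|^2,\qquad\E\big[|g^*g'|^{2n}\mid g\big]=n!\,\|g\|^{2n},\qquad\E\|g\|^8\le24k^4 .
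\]
For $n=2$, the covariances agree before truncation. Hence
\[
\big\|\E M^{\otimes2}-\E(bZ)^{\otimes2}\big\|^2\le b^4\,\E\big[|g^*g'|^4\one_{\mathcal G^c}\big]=2b^4\,\E\big[\|g\|^4\one_{\mathcal G^c}\big]\le8b^8\,\E\|g\|^8 .
\]
For even $n\geq4$,
\[
\frac1{n!}\big\|\E M^{\otimes n}\big\|^2=\frac1{n!}\E\langle M,M'\rangle^n\le\E\big[(b^2\|g\|^2)^n\one_{\mathcal G}\big]\le2^{4-n}b^8\,\E\|g\|^8 .
\]
Finally, since $db^4\le1/2$,
\[
\sum_{n\geq4}\frac1{n!}\big\|\E(bZ)^{\otimes n}\big\|^2=(1-b^4)^{-d/2}-1-\frac{db^4}{2}\le Cd^2b^8 .
\]
The right side of \eqref{eq:hermite} is thus at most $Cb^8k^4$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[\bf Proof of the lower bound in \eqref{eq:threshold}]
Put $x=k^2/K$ and $h(M)=\Tr\,(M^*M)^2$. The terms of \eqref{eq:Y} are independent and centered, $gg^T$ has the same covariance as $Z$, and $h$ is a quartic form. Therefore
\[
\E h(Y)=K^{-1}\,\E h(gg^T)+(1-K^{-1})\,\E h(Z).
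\]
Here $\E h(gg^T)=\E\|g\|^8=k(k+1)(k+2)(k+3)$, while Wick's formula gives $\E h(Z)=2k(k+1)^2$. Hence
\begin{equation}\label{eq:gap}
\Delta:=\E h(Y)-\E h(Z)=\frac{k(k+1)(k^2+3k+4)}{K}\geq k^2x .
\end{equation}

To bound the variance, write $Y=X^T\diag(b_j)X$ with $X$ an $N\times k$ standard Gaussian matrix. Then $h(Y)$ is a single trace containing four factors $X$ and four factors $\overline X$, up to transposition. By Wick's formula, $\Var h(Y)$ is a sum over at most $8!$ pairings that connect two such traces. Each pairing defines a connected ribbon graph with $2$ vertices and $8$ edges. Its faces are the free summation indices: $f_1$ column indices and $f_2$ row indices. Euler's formula gives $f_1+f_2\le8$.

Each column index contributes a factor $k$. Each factor $\diag(b_j)$ joins two entries of $X$ or two entries of $\overline X$, whereas each edge joins an entry of $X$ to one of $\overline X$. So a row face passes through an even number $2n$ of these factors, and it contributes $p_n:=\sum_jb_j^{2n}$. The numbers $n$ form a partition of $4$ into $f_2$ parts. We have $p_1=1$ and $p_n\le K^{-n/2}$ for $n\geq2$. It follows that
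\[
\Var h(Y)\le C\big(k^4+k^5p_2+k^6p_2^2+k^6p_3+k^7p_4\big)\le C\big(k^4+k^3x^2\big).
\]
Taking $n$ equal weights and letting $n\to\infty$, so that all moments of $Y$ converge to those of $Z$, we also get $\Var h(Z)\le Ck^4$.

Now couple $Y$ and $Z$ so that $\P(Y\neq Z)=\dtv(Y,Z)$. By the Cauchy--Schwarz inequality,
\[
\Delta^2\le\dtv(Y,Z)\;\E\big(h(Y)-h(Z)\big)^2\le\dtv(Y,Z)\,\big(\Delta^2+C(k^4+k^3x^2)\big).
\]
Together with \eqref{eq:gap}, this gives $\dtv(Y,Z)\geq(1+C(x^{-2}+k^{-1}))^{-1}$, which is the lower bound in \eqref{eq:threshold}. The last assertions of the theorem follow, because $k\geq\sqrt x$.
\end{proof}

\end{document}
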